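**On the ladybug and dotted deformations of the Khovanov complex**

Claude

*Autonomous unpublished manuscript*

**Abstract.** Baldwin, Hedden and Lobb introduced three kinds of combinatorial deformation of the mod 2 Khovanov complex and asked whether their spectral sequences always collapse. We show that the dotted deformation is isomorphic to the Khovanov complex. For the ladybug deformation, we show that $d_2$ vanishes for every link, so the spectral sequence collapses whenever reduced Khovanov homology has width at most two. The proof uses coordinates on the Khovanov complex indexed by checkerboard regions instead of circles. We also give a Khovanov–Floer theory that is not invariant under mutation of links.

## 1. Introduction

Baldwin, Hedden and Lobb [BHL] introduced *Khovanov–Floer theories* as a common framework for spectral sequences that begin at Khovanov homology over $\mathbb F=\mathbb Z/2$. They proved that every such theory is functorial, and they proposed classifying the resulting link invariants.

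As candidates for new invariants, they wrote down three kinds of deformation of the Khovanov differential [BHL, §5.5]. The first sums composites of edge maps, and a case of it was also studied by Juhász and Marengon [JM]. We consider the other two, the *ladybug* and *dotted* deformations.

**Question 1.1** ([BHL, §5.5]). Do these spectral sequences collapse at $E_2$ for all links?

The results below are modest. They do not solve the classification problem, and they answer Question 1.1 only in part for the ladybug deformation. For the dotted deformation the answer is complete.

**Theorem 1.2.** *For every link diagram, the dotted deformation is isomorphic as a filtered complex to the Khovanov complex, by a map that is the identity on the associated graded complex.*

The ladybug deformation has the form $d+\Lambda$, where $\Lambda$ has bidegree $(2,0)$. Our main result is the following.

**Theorem 1.3.** *For every link diagram there is a map $\kappa$ of bidegree $(1,0)$ with*
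$$\Lambda=d\kappa+\kappa d.$$
*Hence $d_2=0$ in the ladybug spectral sequence of every link.*

The *width* of a link is the smallest number of consecutive values of $\delta=\mathbf q/2-\mathbf h$ supporting its reduced Khovanov homology over $\mathbb F$.

**Corollary 1.4.** *For a link of width $w$, the differential $d_k$ of the ladybug spectral sequence vanishes unless $3\le k\le w$. In particular, the spectral sequence collapses at $E_2$ if $w\le2$. This includes all non-split links of Turaev genus at most one.*

We do not know whether a differential $d_k$ with $k\geq 3$ can be nonzero.

The proof of Theorem 1.3 has two steps. A checkerboard coloring selects certain split maps in the cube of resolutions; call their sum $g$. Over $\mathbb Z$, the map $g$ fails to anticommute with the differential by exactly twice a lift of $\Lambda$. Over $\mathbb F$, a change of variables shows that $g$ is null-homotopic. Dividing by two then gives $\kappa$. Ladybug faces play a similar exceptional role in the sign assignments of Ozsváth, Rasmussen and Szabó [ORS], and the division by two is the usual Bockstein construction.

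Our last result concerns the strength of the axioms. Khovanov homology over $\mathbb F$ is mutation invariant [Bl, W2]. Lambert-Cole [LC] and Saltz [Sa] proved mutation invariance for Khovanov–Floer theories satisfying further hypotheses. Some further hypothesis is necessary.

**Proposition 1.5.** *There is a Khovanov–Floer theory whose $E_\infty$ page has different dimensions on a pair of mutant links.*

### 1.1. Organization

Section 2 recalls the definitions. Section 3 introduces region coordinates. Section 4 proves Theorems 1.2 and 1.3 and Corollary 1.4. Section 5 proves Proposition 1.5.

## 2. Background

### 2.1. Khovanov homology

Let $D\subset S^2$ be an oriented link diagram with $n$ crossings. For $I\in\{0,1\}^n$, let $D_I$ be the corresponding resolution, and put
$$\tilde A(D_I)=\mathbb Z[x_C : C\text{ a circle of }D_I]/(x_C^2).$$

An edge $e:I\to I'$ of the cube changes one coordinate from $0$ to $1$. If it merges circles $C_1$ and $C_2$, the map $\tilde d_e$ identifies $x_{C_1}$ with $x_{C_2}$. If it splits a circle $C$ into $C_1$ and $C_2$, the map $\tilde d_e$ replaces $x_C$ by $x_{C_1}$ and multiplies by $x_{C_1}+x_{C_2}$.

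These maps commute around each square. Choose signs $\epsilon_e$ making every square anticommute. The integral Khovanov complex [Kh] is
$$\tilde C(D)=\bigoplus_I\tilde A(D_I),\qquad \tilde d=\sum_e\epsilon_e\tilde d_e .$$
The differential has $(\mathbf h,\mathbf q)$-bidegree $(1,0)$, and multiplication by $x_C$ has bidegree $(0,-2)$.

We drop tildes to denote reduction modulo $2$, and write $Kh(D)$ for the homology of $(C(D),d)$. Note that $A(D_I)$ is the exterior algebra on the $\mathbb F$-vector space $V(D_I)$ spanned by the $x_C$.

### 2.2. Khovanov–Floer theories

Grade $Kh$ by a fixed linear combination of $\mathbf h$ and $\mathbf q$. A Khovanov–Floer theory [BHL, §3] assigns to each diagram a filtered complex with a graded identification $E_2\cong Kh(D)$, up to quasi-isomorphism, subject to four conditions:

1. The Khovanov map of a planar isotopy is induced by a filtered chain map.
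2. The same holds for a diagrammatic $1$-handle attachment.
3. The same holds for the Künneth isomorphism of a disjoint union.
4. For every diagram of an unlink, $E_2=E_\infty$.

### 2.3. The two deformations

For an edge $e$, let $x_e$ be the variable of a circle created by $e$. The *dotted deformation* is
$$d'=\sum_e(1+x_e)\,d_e ,$$
filtered by $-\mathbf q$. For a split, the two choices of $x_e$ give the same map.

A square of the cube is a *ladybug* if both of its paths split a circle $C$ in two and then merge the two pieces. Its initial and final resolutions have naturally identified sets of circles. Under this identification, the integral composite along either path is multiplication by $2x_C$.

Let $\Lambda$ be the map whose component on each ladybug square is multiplication by $x_C$, and whose other components vanish. The *ladybug deformation* is $(C(D),d+\Lambda)$, filtered by $\mathbf h$. Its $E_2$ page is $Kh(D)$, and $d_2$ is induced by $\Lambda$.

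## 3. Region coordinates

Color the regions of $D$ black and white in checkerboard fashion. Fix a point $\infty$ in a white region, away from the crossings. Every resolution inherits a coloring in which the two sides of each circle have opposite colors.

At a $0$-resolved crossing there is a short arc, surgery along which gives the $1$-resolution. Call the crossing *black* or *white* according to the color of the region containing this arc. This does not depend on how the other crossings are resolved. An edge of the cube is a *black split* if it changes a black crossing and splits a circle. Set
$$\tilde g=\sum_{e\text{ a black split}}\epsilon_e\tilde d_e ,$$
and let $g$ be its reduction modulo $2$.

Let $U(D_I)$ be the $\mathbb F$-vector space with a generator $u_R$ for each region $R$ of $D_I$, modulo the generator of the region containing $\infty$. The regions and circles of $D_I$ are the vertices and edges of a tree. Consequently
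$$x_C\longmapsto u_R+u_{R'},$$
where $R$ and $R'$ are the regions adjacent to $C$, is an isomorphism $V(D_I)\to U(D_I)$.

We use it to identify $A(D_I)$ with the exterior algebra on $U(D_I)$. This algebra has a *black degree*, in which black generators have degree one and white generators have degree zero.

**Lemma 3.1.** *If $e$ is a black split, then $d_e$ raises the black degree by one. Every other edge map preserves it.*

*Proof.* Of the two resolutions joined by $e$, let $D^+$ have more circles and $D^-$ fewer. Then $D^-$ is obtained from $D^+$ by merging circles $C_1$ and $C_2$ along an arc in a region $R$.

The arc joins different boundary components of $R$, so cutting along it leaves $R$ connected. Let $R_i$ be the region across $C_i$ from $R$. The surgery fuses $R_1$ and $R_2$, which have the same color, and leaves the remaining regions unchanged. Moreover,
$$x_{C_1}+x_{C_2}=u_{R_1}+u_{R_2}.$$

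The algebra map $p:A(D^+)\to A(D^-)$ identifying $x_{C_1}$ with $x_{C_2}$ therefore sends the generator of each region to the generator of the corresponding region of $D^-$. Thus $p$ is surjective and preserves black degree. If $e$ is a merge, then $d_e=p$.

If $e$ is a split, then
$$d_e(p(z))=(u_{R_1}+u_{R_2})\,z .$$
Here $D^-$ is the $0$-resolution at the crossing, and its surgery arc lies in the fused region. So $R_1$ and $R_2$ have the color of the crossing, which proves the claim. ∎

Let $\varphi:C(D)\to C(D)$ multiply an element of black degree $k$ by $k \bmod 2$. It has bidegree $(0,0)$. Lemma 3.1 gives the following.

**Corollary 3.2.** $g=d\varphi+\varphi d$.

Next we compute how $\tilde g$ interacts with the integral differential.

**Lemma 3.3.** *We have*
$$\tilde d\tilde g+\tilde g\tilde d=2\tilde\Lambda ,$$
*where $\tilde\Lambda$ is an integral lift of $\Lambda$.*

*Proof.* Fix a square with initial vertex $I$ and surgery arcs $a$ and $b$. Let $P$ be the common unsigned composite along its two paths, and let $n_1$ and $n_2$ be the numbers of black splits on those paths. The two paths have opposite signs. Hence the component of $\tilde d\tilde g+\tilde g\tilde d$ on this square is
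$$\pm(n_1-n_2)P .$$

We determine when surgery on $a$ changes $b$ from a split to a merge, or conversely. If both ends of $b$ lie on a circle $C$, surgery on $a$ separates them exactly when the ends of $a$ lie on $C$ and alternate with those of $b$. If $b$ joins two circles, surgery on $a$ unites them exactly when $a$ joins the same two circles. Both conditions are symmetric in $a$ and $b$, so there are three cases.

*Neither condition holds.* Each crossing contributes the same type of edge to both paths, so $n_1=n_2$.

*Both arcs join the same two circles.* Only one region is adjacent to both circles, so the two crossings have the same color. Each path is a merge followed by a split. Again $n_1=n_2$.

*The ends of the arcs alternate on a circle $C$.* These are exactly the ladybug squares. Disjoint arcs with alternating ends cannot lie on the same side of $C$, so one crossing is black and the other white. Each path is a split followed by a merge, and exactly one path begins at the black crossing. Thus $n_1-n_2=\pm1$, and $P$ is multiplication by $2x_C$.

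We may therefore take $\tilde\Lambda$ to be $\pm x_C$ on each ladybug square and zero elsewhere. ∎

## 4. Vanishing of differentials

*Proof of Theorem 1.2.* Let $\Theta$ act on $A(D_I)$ as multiplication by $\prod_C(1+x_C)$. Since $(1+x_C)^2=1$ over $\mathbb F$, the map $\Theta$ is an involution. It is filtered, and it is the identity on the associated graded complex.

Consider $\Theta d_e\Theta$. A circle not involved in $e$ contributes $(1+x_C)^2=1$. Three circles are involved in $e$, counting both source and target. Composing $d_e$ with the variable of any one of them gives $x_ed_e$. Hence
$$\Theta d_e\Theta=(1+x_e)^3d_e=(1+x_e)d_e .$$
Summing over edges gives $\Theta d\Theta^{-1}=d'$. ∎

*Proof of Theorem 1.3.* Choose any lift $\tilde\varphi$ of $\varphi$ to the free abelian group $\tilde C(D)$, of bidegree $(0,0)$. By Corollary 3.2,
$$\tilde g-(\tilde d\tilde\varphi-\tilde\varphi\tilde d)=2\tilde\kappa$$
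for an integral map $\tilde\kappa$ of bidegree $(1,0)$.

Since $\tilde d^2=0$, the map $\tilde d\tilde\varphi-\tilde\varphi\tilde d$ anticommutes with $\tilde d$. Lemma 3.3 therefore gives
$$2\tilde\Lambda=2(\tilde d\tilde\kappa+\tilde\kappa\tilde d).$$
The chain groups are free, so we may divide by two. Reducing modulo two gives $\Lambda=d\kappa+\kappa d$. Thus $\Lambda$ induces zero on $Kh(D)$, which says that $d_2=0$. ∎

*Proof of Corollary 1.4.* The deformation preserves $\mathbf q$, so $d_k$ has bidegree $(k,0)$ and lowers $\delta$ by $k$.

Over $\mathbb F$, unreduced Khovanov homology is the sum of two copies of reduced homology whose quantum gradings differ by two [Sh1]. It is therefore supported in $w+1$ consecutive $\delta$-gradings, and $d_k=0$ for $k>w$. Theorem 1.3 disposes of $k=2$.

The final assertion follows because the width of a non-split link is at most its Turaev genus plus one [CKS]. ∎

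## 5. A theory that detects mutation

*Proof of Proposition 1.5.* Let $\beta$ be the Bockstein on $Kh(D)$ associated with
$$0\to\mathbb Z/2\to\mathbb Z/4\to\mathbb Z/2\to0 .$$
Assign to $D$ the complex $(Kh(D),\beta)$, filtered by $2\mathbf h$. The differential has filtration degree two, so $E_2=Kh(D)$ and $E_\infty=H(Kh(D),\beta)$.

The maps of planar isotopies and $1$-handle attachments lift to integral chain maps, so they commute with $\beta$. The Künneth isomorphism also lifts, and it identifies $\beta$ with $\beta\otimes1+1\otimes\beta$. The homology of an unlink lies in one homological grading, so $\beta$ vanishes on it. All four axioms hold.

Let $b(L)$ be the dimension of the $E_\infty$ page. It is multiplicative under disjoint union, and $b(U)=2$ for the unknot $U$.

For an alternating knot $K$, rational Khovanov homology has dimension $\det K+1$, by Lee's thinness and knight-move theorems [Le]. All torsion in its integral homology has order two [Sh2]. Hence $b(K)=\det K+1$.

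Let $T$ be a trefoil. Wehrli [W1] observed that $T\sqcup T$ and $(T\# T)\sqcup U$ are mutants. We have
$$b(T\sqcup T)=4\cdot4=16,\qquad b\big((T\# T)\sqcup U\big)=10\cdot2=20 .$$
These differ, as required. ∎

**Remark 5.1.** This mutation changes the knot types of the components. The example says nothing about mutation of knots.
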